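\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\LMI}{\mathrm{LMI}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mult}{mult}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}{Corollary}
\renewcommand{\themaincor}{\Alph{maincor}}

\title[The optimal loss of derivatives on semialgebraic sets]{The optimal loss of derivatives in Whitney extension\\ from semialgebraic sets can be any algebraic number}
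\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bos and Milman, a compact subanalytic set with dense interior satisfies a local Markov inequality with a finite exponent. The least exponent is the optimal factor by which derivatives are lost when smooth Whitney jets are extended linearly from the set. We compute it for all plane sets, where it is rational. We then show that rationality fails from dimension three on. Every totally real algebraic number $\sigma\geq 1$ is the exponent of a semialgebraic subset of $\R^3$ defined over $\Q$, and every real algebraic number $\sigma\geq 1$ occurs in some dimension. In dimension four the exponents also encode the Waldschmidt constants of all finite sets of real points in the projective plane.
\end{abstract}

\maketitle

\section{Introduction}

The growth exponents attached to a semialgebraic set, such as its \L ojasiewicz exponents and the orders of its cusps, are as a rule rational numbers. The following result shows that the exponent $\sigma(E)$ of the Bos-Milman local Markov inequality \cite{BoM95}, which governs the extension of smooth functions from $E$, obeys this rule in the plane and in no higher dimension.

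\begin{mainthm}[Values of the local Markov exponent]\label{thmA}
The following statements hold.
\begin{itemize}
\item[i)] The exponents $\sigma(E)$ of the fat compact subanalytic sets $E\subset\R^2$ are exactly the rational numbers $\sigma\geq1$.
\item[ii)] For any $n\geq 3$, every totally real algebraic number $\sigma\geq 1$ is the exponent of a fat compact semialgebraic set $E\subset \R^n$ defined over $\Q$.
\item[iii)] Every real algebraic number $\sigma\geq 1$ is the exponent of a fat compact semialgebraic set $E\subset\R^n$ defined over $\Q$, for some $n$ depending on $\sigma$.
\end{itemize}
\end{mainthm}

Let us explain the terms. A nonempty compact set $E\subset\R^n$ is \emph{fat} if it is the closure of its interior. An algebraic number is \emph{totally real} if all its conjugates are real. For $s\geq 1$, the set $E$ satisfies the \emph{local Markov inequality} $\LMI(s)$ if for any $d\in\N$ there is a constant $C_d$ such that
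\begin{equation}\label{eqn:LMI}
|\partial^\alpha P(x)|\leq C_d\, r^{-s|\alpha|}\sup_{E\cap B(x,r)}|P|
\end{equation}
for all polynomials $P$ of degree at most $d$, all multi-indices $\alpha$, all $x\in E$ and all $0<r\leq 1$. The \emph{local Markov exponent} $\sigma(E)$ is the infimum of such $s$. Point $(i)$ comes with a closed formula for $\sigma(E)$ in terms of the Puiseux expansions of $\partial E$, given in Proposition~\ref{prop:plane}.
\smallskip

The interest in $\sigma(E)$ comes from Whitney's extension theorem \cite{Whi34}. Smooth Whitney jets on a compact set always extend to $\R^n$, but in general they do not extend by a continuous linear operator. Such an operator exists for Lipschitz domains \cite{Ste70}, and it does not exist for exponential cusps \cite{Tid79}. For fat subanalytic sets it was constructed by Bierstone \cite{Bie78}, and Paw\l ucki and Ple\'sniak \cite{PP86} connected the analysis on these sets with polynomial inequalities. Bos and Milman \cite{BoM95} introduced $\LMI(s)$, related it to Sobolev-Gagliardo-Nirenberg inequalities and to extension with a linear loss of derivatives, and proved that $\sigma(E)<+\infty$ for fat compact subanalytic sets. The case $s=1$ goes back to Jonsson and Wallin \cite{JW84}, and it characterizes extension without loss \cite{FJW16}. In general, Frerick, Jord\'a and Wengenroth \cite{FJW11} proved that $\sigma(E)$ is exactly the best factor in the loss of derivatives (Theorem~\ref{thm:FJW}).

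These works leave open the problem of determining the number $\sigma(E)$. We are not aware of a previous formula for general plane sets, nor of a subanalytic set with irrational exponent. There is a good reason to expect rationality: if the degree $d$ is fixed, then the best exponent $\sigma_d(E)$ in \eqref{eqn:LMI} is rational (Lemma~\ref{lem:fixed}). Thus $\sigma(E)$ is rational whenever polynomials of some fixed degree suffice to compute it.

Note that $\sigma(E)$ should not be confused with the \emph{global} Markov exponent, which measures the growth of $\sup_E|\nabla P|/\sup_E|P|$ with the degree of $P$. For the latter we refer to \cite{Goe80, PP86} and to the recent paper \cite{BCP26}.

\subsection*{Screens}
All our examples come from one construction. Its input is a family of compact sets $K(t,R)\subset \R^m$, lying at distance about $t^{-R}$ from the origin, which changes behaviour at a \emph{threshold} $R_0$. For $R>R_0$, polynomials of a given degree that are bounded on $K(t,R)$ are bounded on the unit ball, uniformly as $t\to0$. For $R<R_0$, some fixed nonzero form tends to zero on the $t^\omega$-neighbourhood of $K(t,R)$. We call such a family a \emph{screen} of \emph{thickness} $\omega$; see Definition~\ref{def:screen} for the precise conditions. The family is required to be semialgebraic, while the threshold may be any positive real number.

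\begin{mainthm}[From thresholds to exponents]\label{thmB}
Consider a screen in $\R^m$ with range $[R_-,R_+]$, threshold $R_0$ and thickness $\omega$. Let $c,N$ be rational numbers such that
$$
c>1+R_+,\qquad \frac{N}{c-R_0}\geq c+\omega .
$$
Then there is a fat compact semialgebraic set $E\subset\R^{m+1}$ with
$$
\sigma(E)=\frac{N}{c-R_0}.
$$
Moreover, $E$ is defined over $\Q$ if the screen is.
\end{mainthm}

\subsection*{How Theorem~\ref{thmB} implies Theorem~\ref{thmA}}
Point $(i)$ is proved directly. For $(ii)$ and $(iii)$ we need screens with a prescribed threshold and an arbitrarily small thickness.

In $\R^2$ we use thin neighbourhoods of segments on concurrent lines. By Hermite interpolation the threshold solves an equation $\sum_i R/\lambda_i(R)=1$, where the $\lambda_i$ are affine functions. The classical partial fraction expansion for polynomials with interlacing roots produces all totally real numbers from such equations. In $\R^m$ we use thin boxes along the coordinate axes. As for the logarithmically convex hull of a Reinhardt set, it is then enough to test monomials, and the threshold is determined by a Perron-Frobenius eigenvalue. A theorem of Lind \cite{Lin84} provides all the eigenvalues we need.

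Theorem~\ref{thmA} has the following consequence for the extension problem. We write $\cE(E)$ for the space of smooth Whitney jets on $E$, and $\lVert\cdot\rVert_{s}$ for its Whitney norm of real order $s$.

\begin{maincor}[Optimal loss of derivatives]\label{corA}
Let $\sigma\geq 1$ be a real algebraic number. There is a fat compact semialgebraic set $E\subset \R^n$, with $n=3$ if $\sigma$ is totally real, such that for any $a\geq1$ the following are equivalent:
\begin{itemize}
\item[i)] there is a linear extension operator $T:\cE(E)\to C^\infty(\R^n)$ satisfying
\begin{equation}\label{eqn:tame}
\lVert Tf\rVert_{C^k(\R^n)}\leq C_{k,\varepsilon}\lVert f\rVert_{(a+\varepsilon)k}\qquad \text{for all } k\in\N,\ \varepsilon>0;
\end{equation}
\item[ii)] $a\geq \sigma$.
\end{itemize}
If $\sigma$ is irrational, then $\sigma_d(E)<\sigma(E)$ for every $d$.
\end{maincor}

\subsection*{Outline of the proof of Theorem~\ref{thmB}}
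The slice of $E$ at height $t$ consists of a slightly thickened copy of the screen, shrunk by the factor $t^c$, and of a \emph{needle} of radius $t^N$ near its centre. A ball of radius $r=t^\rho$ centred on the needle sees the screen up to the parameter $R=c-\rho$.

If $R>R_0$, the visible part of the screen controls polynomials on a region much wider than the needle, and the thinness of the needle has no effect. If $R<R_0$, a high power of a form that is small on the screen isolates the needle. A derivative across the needle then costs $t^{-N}=r^{-N/\rho}$. Hence the worst balls are those that just fail to see the threshold. The forms needed to detect them may have unbounded degree, and this is why an irrational exponent can appear.

\subsection*{Waldschmidt constants}
Theorem~\ref{thmB} also shows that a general formula for $\sigma(E)$ would have to contain asymptotic invariants of linear systems. For a nonempty finite set $Z\subset\P^{m-1}(\R)$, with $m\geq 2$, the \emph{Waldschmidt constant} \cite{Wal77} is
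$$
\widehat\alpha(Z):=\inf_F\frac{\deg F}{\min_{p\in Z}\mult_pF}\geq 1,
$$
where $F$ runs over the nonzero forms vanishing on $Z$. Since the points are real, real and complex forms give the same value.

\begin{mainthm}\label{thmC}
For any nonempty finite set $Z\subset\P^{m-1}(\R)$ there is a fat compact semialgebraic set $E_Z\subset\R^{m+1}$ such that
$$
\sigma(E_Z)=\frac{12\,\widehat\alpha(Z)}{3\,\widehat\alpha(Z)-1}.
$$
\end{mainthm}

For instance, the equality $\widehat\alpha(Z)=\sqrt k$ predicted by Nagata \cite{Nag59} for $k\geq 10$ very general points of the plane becomes a statement on the optimal loss of derivatives for a subset of $\R^4$. The idea that $\widehat\alpha(Z)$ measures how smallness propagates from $Z$ is that of Waldschmidt's Schwarz lemma \cite{Wal77}.

\subsection*{Remaining questions}
For $n\geq3$ we do not determine the whole set of exponents. We do not know whether a fat subanalytic set can have a transcendental exponent, whether all exponents in $\R^3$ are totally real, or whether the dimension in Theorem~\ref{thmA}$(iii)$ can be bounded.

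\subsection*{Structure of the paper}
Section~\ref{sec:2} collects elementary inequalities and the results we quote. The formula for plane sets is proved in Section~\ref{sec:3}. In Section~\ref{sec:4} we define screens and prove Theorem~\ref{thmB}, and in Section~\ref{sec:5} we construct the screens that we need. Theorem~\ref{thmA}, Corollary~\ref{corA} and Theorem~\ref{thmC} are deduced in Section~\ref{sec:6}.

\section{Preliminaries}\label{sec:2}

Balls are closed and Euclidean. We denote by $\cP_d$ the space of polynomials of degree at most $d$, and we set $\lVert P\rVert_A:=\sup_A|P|$. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the degree, on the sets and on the exponents that have been fixed. They never depend on the polynomial, on the point, or on the small parameters $r$ and $t$.

\subsection{Polynomials of bounded degree}
If $Q$ is a product of balls of positive radii, we write $\Lambda Q$ for its dilation by the factor $\Lambda$ about its centre.

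\begin{lem}\label{lem:norms}
Fix $n,d\in\N$ and $\Lambda\geq1$. For $P=\sum_\alpha a_\alpha x^\alpha\in\cP_d$ the following hold, with constants depending only on $n,d,\Lambda$:
\begin{itemize}
\item[i)] $\lVert P\rVert_{\Lambda Q}\lesssim\lVert P\rVert_Q$ for any product of balls $Q\subset\R^n$;
\item[ii)] $\delta^{|\alpha|}|\partial^\alpha P(x)|\lesssim\lVert P\rVert_{B(x,\delta)}$ for any $x$, $\alpha$ and $\delta>0$;
\item[iii)] $|a_\alpha|\prod_j\delta_j^{\alpha_j}\lesssim\lVert P\rVert_Q$ for $Q=\prod_j[-\delta_j,\delta_j]$ and any $\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
An affine change of variables makes all centres equal to $0$ and all radii equal to $1$. The inequalities then follow from the equivalence of norms on $\cP_d$.
\end{proof}

We will refer to $(i)$ as \emph{dilation}. All our upper bounds on $\sigma(E)$ are obtained through the next criterion.

\begin{lem}\label{lem:criterion}
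Let $E\subset\R^n$ be compact and let $s\geq1$. Assume that there are $r_0>0$ and $\Lambda\geq1$ such that, for any $d$,
\begin{equation}\label{eqn:ball}
\lVert P\rVert_{B(x,r^s)}\lesssim\lVert P\rVert_{E\cap B(x,\Lambda r)}
\end{equation}
for all $P\in\cP_d$, $x\in E$ and $0<r\leq r_0$. Then $E$ satisfies $\LMI(s)$. Conversely, $\LMI(s)$ implies \eqref{eqn:ball} with $r_0=\Lambda=1$. In particular
\begin{equation}\label{eqn:product}
\sigma\big(E\times[0,1]\big)=\sigma(E).
\end{equation}
\end{lem}
\begin{proof}
Given $0<r\leq1$, apply \eqref{eqn:ball} with the radius $\min(r/\Lambda,r_0)\asymp r$ and use Lemma~\ref{lem:norms}$(ii)$. The converse is Taylor's formula.

The inequality $\geq$ in \eqref{eqn:product} follows by testing polynomials that do not depend on the last variable. For the other one, suppose that $E$ satisfies $\LMI(s)$ and let $(x,\tau)\in E\times[0,1]$. Choose an interval $I\subset[0,1]$ of length $r^s$ containing $\tau$. Applying \eqref{eqn:ball} on each slice bounds $P$ on $B(x,r^s)\times I$, and we conclude by dilation.
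\end{proof}

\subsection{Exponents in fixed degree}
We refer to \cite{BiM88, DM96} for subanalytic sets and for the o-minimal structure $\R_{\mathrm{an}}$. For $d\geq1$, let $\sigma_d(E)$ be the infimum of the numbers $s\geq1$ such that \eqref{eqn:LMI} holds on $\cP_d$.

\begin{lem}\label{lem:fixed}
Let $E$ be a fat compact subanalytic set. Then $\sigma_d(E)\in\Q$ for any $d$, and $\sigma(E)=\sup_d\sigma_d(E)$. Moreover $E$ satisfies $\LMI(\sigma(E))$.
\end{lem}
\begin{proof}
For $1\leq k\leq d$ set
$$
\Phi_{d,k}(r):=\sup\big\{|\partial^\alpha P(x)|\,:\,|\alpha|=k,\ x\in E,\ P\in\cP_d,\ \lVert P\rVert_{E\cap B(x,r)}\leq1\big\}.
$$
This function is positive, it is finite because $\sigma(E)<+\infty$ \cite{BoM95}, and it is definable in $\R_{\mathrm{an}}$. Hence it has a Puiseux expansion at $0$, and $\Phi_{d,k}(r)\asymp r^{-e_{d,k}}$ on $(0,1]$ for some $e_{d,k}\in\Q$. So \eqref{eqn:LMI} holds on $\cP_d$ if and only if $s\geq\max_ke_{d,k}/k$, which gives all the assertions.
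\end{proof}

\subsection{Extension operators}
The following theorem is used only in Corollary~\ref{corA}.

\begin{thm}[\cite{FJW11}]\label{thm:FJW}
Let $E\subset\R^n$ be compact and let $a\geq1$. There is a linear extension operator $T:\cE(E)\to C^\infty(\R^n)$ satisfying \eqref{eqn:tame} if and only if $E$ satisfies $\LMI(s)$ for every $s>a$.
\end{thm}

\subsection{Perron numbers}
A \emph{Perron number} is a real algebraic integer $\theta\geq1$ that is strictly larger than the absolute values of its other conjugates. A square matrix with non-negative entries is \emph{primitive} if one of its powers has positive entries. By the Perron-Frobenius theorem, the spectral radius of a primitive matrix is an eigenvalue with positive left and right eigenvectors.

\begin{thm}[\cite{Lin84}]\label{thm:Lind}
Every Perron number is the spectral radius of a primitive matrix with non-negative integer entries.
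\end{thm}

\section{The exponent of a plane set}\label{sec:3}

In this section $E\subset\R^2$ is a fat compact subanalytic set.

Fix $a\in E$. Near $a$ the boundary $\partial E$ is a finite, possibly empty, union of half-branches with convergent Puiseux parametrizations \cite{BiM88}. Choose orthonormal coordinates $(x,y)$ centred at $a$ such that no half-branch is tangent to the lines $y=\pm x$. These lines cut the plane into four cones. We describe the cone $\{|y|\leq x\}$; the others are treated in the same way after a rotation.

For small $\varepsilon>0$, the part of $E$ in this cone with $0<x\leq\varepsilon$ is a finite union of \emph{bands}
$$
S_i=\{0<x\leq\varepsilon,\ f_i(x)\leq y\leq g_i(x)\},
$$
which we take to be its connected components. Here $f_i,g_i$ are convergent Puiseux series with $|f_i|,|g_i|\leq x$, so they have bounded derivatives. Since $E$ is fat, we have $f_i<g_i$, and $a$ lies in the closure of some band of one of the four cones.

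Let $p_i:=\ord(g_i-f_i)\geq1$ be the order of the width of $S_i$. If $S_j$ lies above $S_i$ in the same cone, let $e_{ij}=e_{ji}:=\ord(f_j-g_i)$ be the order of the gap between them. We define
$$
\rho_i:=\max\Big(\{1\}\cup\{e_{ij}\,:\,p_j<p_i\text{ and }p_j\leq e_{ij}\}\Big),\qquad
\sigma_a:=\max\Big(1,\ \max_i\frac{p_i}{\rho_i}\Big).
$$
In the first formula $j$ runs over the bands in the same cone as $S_i$. In the second one $i$ runs over the bands of all four cones. Clearly $\sigma_a\in\Q$.

\begin{prop}\label{prop:plane}
We have $\sigma(E)=\max_{a\in E}\sigma_a$.
\end{prop}

For example, the set $\{0\leq y\leq x^7\}\cup\{x^3\leq y\leq x^2\}$, with $0\leq x\leq 1/2$, has exponent $7/3$, while its two cusps taken separately have exponents $7$ and $2$.

\begin{proof}
We prove that \eqref{eqn:ball} holds with $s=\sigma_a$ at all points of $E$ close to $a$, and that $\sigma(E)\geq\sigma_a$. The statement then follows from Lemma~\ref{lem:criterion} and from the compactness of $E$.

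Since $f_i,g_i$ are Lipschitz and $g_i-f_i\asymp x^{p_i}$, there is $c_0>0$ with the following property:
\begin{equation}\label{eqn:disc}
\begin{gathered}
\text{if $z\in S_i$ has small abscissa $t$ and $0<\delta\leq t^{p_i}$,}\\
\text{then $S_i\cap B(z,\delta)$ contains a disc of radius $c_0\delta$.}
\end{gathered}
\end{equation}

\textbf{Step 1: Upper bound for $r\leq t$.}
Set $s:=\sigma_a$, let $z\in S_i$ have small abscissa $t$, and let $r\leq t$. We prove \eqref{eqn:ball} at $z$ by induction on the bands, ordered by increasing $p_i$.

If $r^s\leq t^{p_i}$, it is enough to use \eqref{eqn:disc} with $\delta=r^s$ and to dilate. So assume that $r^s>t^{p_i}$. As $p_i\leq s\rho_i$, we get $t\geq r>t^{\rho_i}$. Thus $\rho_i>1$, and $\rho_i=e_{ij}$ for some $j$ with $p_j<p_i$ and $p_j\leq e_{ij}$. Put $\delta:=t^{e_{ij}}<r$, and let $z'$ be the point of $S_j$ of abscissa $t$ that is closest to $z$. Then
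$$
|z-z'|\lesssim t^{e_{ij}}+t^{p_i}\leq\delta+r^s .
$$
If $\delta\leq r^s$, we apply the induction hypothesis at $z'$ and dilate. If $\delta>r^s$, we note that $\delta\leq t^{p_j}$, so $S_j\cap B(z',\delta)$ contains a disc of radius $c_0\delta$. This disc lies within distance $O(r)$ of $z$, and a bounded dilation of it contains $B(z,r^s)$. In both cases \eqref{eqn:ball} follows.

\textbf{Step 2: Upper bound for $r>t$.}
Let now $z\in\overline{S_i}$ have abscissa $0\leq t<r$, with $r$ small. Write $z=(t,h(t))$, where $h=(1-\lambda)f_i+\lambda g_i$ and $\lambda\in[0,1]$. Let $h^*$ be the sum of the terms of $h$ of exponent at most $s$. Then $|h-h^*|\lesssim x^s$, uniformly in $\lambda$. For a fixed integer $\nu\geq1$,
$$
\gamma(u):=\big(u^\nu,h^*(u^\nu)\big)
$$
is a polynomial curve of bounded degree.

Fix a large constant $C$. If $u\geq 0$ and $u^\nu\in[r,2r]$, then Step 1 applies at the point $(u^\nu,h(u^\nu))$, which lies within distance $O(r)$ of $z$. After a dilation, and for a larger $\Lambda$, we obtain
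$$
|P(\gamma(u)+w)|\lesssim\lVert P\rVert_{E\cap B(z,\Lambda r)}\qquad\text{for all }|w|\leq Cr^s .
$$
For fixed $w$, the function $P(\gamma(u)+w)$ is a polynomial in $u$ of bounded degree. By dilation in $u$, the same bound holds for $0\leq u\leq(2r)^{1/\nu}$. Since $|z-\gamma(t^{1/\nu})|\lesssim r^s$, the choice $u=t^{1/\nu}$ gives \eqref{eqn:ball}.

\textbf{Step 3: Lower bound.}
Fix a band $S_i$ with $\rho_i<p_i$ and a number $\rho\in(\rho_i,p_i)$. It is enough to prove that $\sigma(E)\geq p_i/\rho$. Set $z_t:=(t,f_i(t))$ and $B_t:=B(z_t,t^\rho)$.

Since $p_i>1$, the band $S_i$ is tangent to a half-line interior to its cone. As $\rho>1$, for small $t$ the ball $B_t$ is contained in this cone, and besides $S_i$ it meets only bands $S_j$ with $e_{ij}\geq\rho$. By the definition of $\rho_i$, no such band satisfies both $p_j<p_i$ and $p_j\leq e_{ij}$. Hence each of them is of one of two types:
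\begin{itemize}
\item \emph{near}, if $p_j\geq p_i$ and $e_{ij}\geq p_i$;
\item \emph{far}, if $e_{ij}<\min(p_i,p_j)$.
\end{itemize}
We count $S_i$ among the near bands. In the rest of the proof all estimates are on $B_t$. On the near bands we have $|y-f_i(x)|\lesssim t^{p_i}$.

Let $T_j$ be the Taylor polynomial of $f_j$ at $t$ of order $b$. Since $f_j^{(b+1)}(x)=O(x^{-b})$, we have $|f_j-T_j|\lesssim t^{\rho+b(\rho-1)}$. We fix $b$ so large that this exponent exceeds all the $p_j$. For a far band $S_j$ set
$$
L_j(x,y):=t^{-e_{ij}}\big(y-T_j(x)\big).
$$
Then $|L_j(z_t)|\asymp1$, and $|L_j|\lesssim1$ on the near bands. On a far band $S_l$ we have
$$
|L_l|\lesssim t^{p_l-e_{il}},\qquad |L_j|\lesssim1+t^{e_{il}-e_{ij}} .
$$
Order the far bands so that $e_{ij}$ is non-increasing. On $S_l$ the functions $L_j$ that come after $L_l$ are then bounded, those that come before it grow at most like a power of $1/t$, and $L_l$ is bounded by a positive power of $t$. Choosing positive integers $k_j$ successively, and independently of $t$, we can therefore arrange that $G:=\prod_{j\text{ far}}L_j^{k_j}$ is $O(t^{p_i})$ on every far band.

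The polynomials $P_t:=(y-T_i(x))\,G$ have bounded degree and satisfy
$$
\lVert P_t\rVert_{E\cap B_t}\lesssim t^{p_i},\qquad|\partial_yP_t(z_t)|=|G(z_t)|\asymp1 .
$$
So $\LMI(s)$ forces $1\lesssim t^{p_i-s\rho}$ as $t\to0$, that is $s\geq p_i/\rho$.
\end{proof}

\section{Screens}\label{sec:4}

\begin{defi}\label{def:screen}
Let $m\geq2$, $0<R_-<R_0<R_+$ and $\omega\geq0$, with $R_\pm$ and $\omega$ rational. A \emph{screen} in $\R^m$ with \emph{range} $[R_-,R_+]$, \emph{threshold} $R_0$ and \emph{thickness} $\omega$ consists of a point $q\in\R^m$ and of nonempty compact sets $K(t,R)\subset\R^m$, for $0<t\leq1/2$ and $R\in[R_-,R_+]$, with the following properties.
\begin{itemize}
\item[i)] The set $\{(t,t^{-R},\zeta):\zeta\in K(t,R)\}$ is semialgebraic and closed in $\{t>0\}$. Moreover $|\zeta|\asymp t^{-R}$ for $\zeta\in K(t,R)$, uniformly in $t$ and $R$.
\item[ii)] For any $R\in(R_0,R_+]$ and any $d$, we have $\lVert P\rVert_{B(0,1)}\lesssim\lVert P\rVert_{K(t,R)}$ for all $P\in\cP_d$ and all $t$.
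\item[iii)] For any $R\in[R_-,R_0)$ there are a homogeneous polynomial $F$ with $F(q)\neq0$ and constants $C,\eta>0$ such that $|F(\zeta)|\leq Ct^\eta$ whenever $\dist(\zeta,K(t,R'))\leq t^\omega$ for some $R'\in[R_-,R]$.
\end{itemize}
The screen is \emph{defined over $\Q$} if $q$ and the set in $(i)$ are.
\end{defi}

\begin{exa}\label{exa:sqrt2}
For $R\in[1,3/2]$ put $h=t^{-R}$ and
$$
K(t,R):=\big([h/2,h]\times[-t,t]\big)\cup\big([-t^2,t^2]\times[h/2,h]\big),\qquad q:=(1,1).
$$
The maxima of $|\zeta_1^a\zeta_2^b|$ on the two rectangles are $t^{b-Ra}$ and $t^{2a-Rb}$. Both exponents can be made positive if and only if $R<\sqrt2$. By Lemma~\ref{lem:norms}, this is a screen with threshold $\sqrt2$ and thickness $2$. Theorem~\ref{thmB} with $c=3$ and $N=14$ then gives a subset of $\R^3$ with exponent $6+2\sqrt2$.
\end{exa}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Set $\rho_0:=c-R_0>1$ and $M:=c+\omega$. By assumption $N>N/\rho_0\geq M\geq c$. Fix a rational number $t_0\in(0,1/2]$ such that $t_0^{c-1}\leq1/2$.

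\textbf{Step 1: The set $E$.}
We write the points of $\R^{m+1}$ as $(z,\tau)\in\R^m\times\R$. Let $E$ be the union of the following balls:
\begin{itemize}
\item the \emph{base} $B\big((0,-1),1\big)$;
\item the \emph{screen balls} $B\big((t^c\zeta,t),t^M\big)$, for $0<t\leq t_0$, $R\in[R_-,R_+]$ and $\zeta\in K(t,R)$;
\item the \emph{needle balls} $B\big((t^cq,t),t^N\big)$, for $0<t\leq t_0$.
\end{itemize}
We call $t$ the \emph{height} of a screen ball or of a needle ball. A ball of height $t$ has radius at most $t^c\leq t/2$. It lies within distance $O(t)$ of the origin, because $c-R_+>1$. For any $t_1>0$ the union of the balls of height at least $t_1$ is compact by Definition~\ref{def:screen}$(i)$, and the origin belongs to the base. Hence $E$ is compact. It is fat, being a union of balls. By the Tarski-Seidenberg theorem it is semialgebraic, and it is defined over $\Q$ if the screen is.

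\textbf{Step 2: Upper bound.}
Fix $\rho\in[c-R_+,\rho_0)$ and set $s:=N/\rho\geq M$. We prove \eqref{eqn:ball} for all $x\in E$ and $0<r\leq1$.

Suppose first that $x$ lies in one of the above balls whose radius is at least $r^s$. This ball contains a ball of radius $r^s$ that contains $x$, and \eqref{eqn:ball} follows by dilation. This covers the base, the screen balls of height $t\geq r$, and the needle balls of height $t$ with $t^\rho\geq r$.

Suppose next that $x$ lies in a ball of height $t<r$. Then $|x|\lesssim r$. The ball $B((0,-r),r)$ is contained in the base, it lies within distance $O(r)$ of $x$, and a bounded dilation of it contains $B(x,r^s)$. So \eqref{eqn:ball} holds again.

There remains the case where $x$ lies in the needle ball of height $t$ and $t^\rho<r\leq t$. Then
\begin{equation}\label{eqn:sizes}
t^N<r^s\leq t^c\leq t/2 .
\end{equation}
Set $R:=c-\rho\in(R_0,R_+]$. If $\tau\in[t-r^s,t]$ and $\zeta\in K(\tau,R)$, then $|\tau^c\zeta|\lesssim\tau^\rho<r$. Thus $(\tau^c\zeta,\tau)\in E\cap B(x,\Lambda r)$ for a fixed $\Lambda$. Applying Definition~\ref{def:screen}$(ii)$ to the polynomial $\zeta\mapsto P(\tau^c\zeta,\tau)$ for each such $\tau$, we get
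$$
\lVert P\rVert_Q\lesssim\lVert P\rVert_{E\cap B(x,\Lambda r)},\qquad Q:=B\big(0,(t/2)^c\big)\times[t-r^s,t].
$$
By \eqref{eqn:sizes}, a bounded dilation of $Q$ contains $B(x,r^s)$. This proves \eqref{eqn:ball}.

Lemma~\ref{lem:criterion} now gives $\sigma(E)\leq N/\rho$. Letting $\rho$ increase to $\rho_0$, we obtain $\sigma(E)\leq N/\rho_0$.

\textbf{Step 3: Lower bound.}
Fix $\rho\in(\rho_0,c-R_-)$ and $R\in(c-\rho,R_0)$. Let $F$ and $\eta$ be given by Definition~\ref{def:screen}$(iii)$ for this $R$. Since $m\geq2$, there is a nonzero linear form $\ell$ on $\R^m$ with $\ell(q)=0$. Choose an integer $k\geq N/\eta$ and set
$$
x_t:=(t^cq,t)\in E,\qquad P_t(z,\tau):=\ell(z)\,F(t^{-c}z)^k .
$$
The degree of $P_t$ does not depend on $t$, and $|\nabla P_t(x_t)|=|\nabla\ell|\,|F(q)|^k$ is a positive constant. We claim that for small $t$
\begin{equation}\label{eqn:small}
\lVert P_t\rVert_{E\cap B(x_t,t^\rho)}\lesssim t^N .
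\end{equation}

Let $(z,\tau)\in E\cap B(x_t,t^\rho)$. As $1<\rho<c$, we have $\tau\in[t/2,3t/2]$ and $|z|\lesssim t^\rho$. So this point is not in the base, and it lies in a ball of height $u\asymp t$.

If this is a needle ball, then $|\ell(z)|\lesssim t^N$ and $|t^{-c}z|\lesssim1$, which gives the bound.

Otherwise it is a screen ball, with centre $(u^c\zeta,u)$ for some $\zeta\in K(u,R')$. Then
$$
t^{c-R'}\asymp|u^c\zeta|\leq|z|+u^M\lesssim t^\rho .
$$
Since $c-R<\rho$, this forces $R'\leq R$ when $t$ is small. Moreover $|u^{-c}z-\zeta|\leq u^\omega$. Hence $|F(u^{-c}z)|\lesssim t^\eta$, and by homogeneity $|F(t^{-c}z)|\lesssim t^\eta$. It follows that $|P_t(z,\tau)|\lesssim t^{k\eta}\leq t^N$, and \eqref{eqn:small} is proved.

If $E$ satisfies $\LMI(s)$, then \eqref{eqn:small} yields $1\lesssim t^{N-s\rho}$ as $t\to0$. Thus $\sigma(E)\geq N/\rho$, and we conclude by letting $\rho$ decrease to $\rho_0$.
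\end{proof}

\section{Existence of screens}\label{sec:5}

Throughout this section we write $h:=t^{-R}$. If $\lambda(R)=a+bR$ with $a,b\in\Q$, then $t^{\lambda(R)}=t^ah^{-b}$ is a continuous semialgebraic function of $(t,h)$ defined over $\Q$. In each of the three constructions, property $(i)$ of Definition~\ref{def:screen} follows at once from this remark, so we only check $(ii)$ and $(iii)$.

\subsection{Totally real numbers}

\begin{prop}\label{prop:real}
Let $\rho_0$ be a totally real algebraic number and let $\varepsilon>0$. Then there are $c\in\Q$ and a screen in $\R^2$, defined over $\Q$, with threshold $R_0=c-\rho_0$ and with $R_+,\omega<\varepsilon$.
\end{prop}
\begin{proof}
\textbf{Step 1: An equation for the threshold.}
Let $D$ be the degree of $\rho_0$, and let $\rho_1,\dots,\rho_{D-1}$ be its other conjugates, numbered so that the real numbers $1/(\rho_0-\rho_j)$ increase. Choose rational numbers $\beta_1,\dots,\beta_D$ such that
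$$
\beta_1<\frac1{\rho_0-\rho_1}<\beta_2<\dots<\frac1{\rho_0-\rho_{D-1}}<\beta_D .
$$
For a rational number $c>\rho_0$ close to $\rho_0$, set $R_0:=c-\rho_0$ and $u_j:=1/(c-\rho_j)$ for $0\leq j\leq D-1$. Then $\beta_1<u_1<\beta_2<\dots<u_{D-1}<\beta_D<u_0$. Define
$$
\mu_i^0:=\frac{\prod_{j=1}^{D-1}(\beta_i-u_j)}{\prod_{l\neq i}(\beta_i-\beta_l)},\qquad\kappa_i:=(u_0-\beta_i)\,\mu_i^0,\qquad i=1,\dots,D .
$$
The numerator and the denominator of $\mu_i^0$ both have $D-i$ negative factors. So $\mu_i^0>0$, and $\mu_i^0$ has a positive limit as $c\to\rho_0$. Comparing leading coefficients in the Lagrange interpolation formula for $\prod_{j\geq1}(u-u_j)$ at the nodes $\beta_i$ gives $\sum_i\mu_i^0=1$. Finally, $\prod_{j=0}^{D-1}(\beta_i-u_j)$ is the norm of $\beta_i-u_0$, so $\kappa_i$ is a positive rational number.

Consider the functions
$$
\lambda_i(R):=\frac{1-\beta_iR}{\kappa_i},\qquad\mu_i(R):=\frac R{\lambda_i(R)}=\frac{\kappa_i}{R^{-1}-\beta_i}.
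$$
Near $R_0=1/u_0$ they are positive and each $\mu_i$ is strictly increasing. As $\mu_i(R_0)=\mu_i^0$, we have
\begin{equation}\label{eqn:sum}
\sum_{i=1}^D\mu_i(R_0)=1 .
\end{equation}
Moreover $\lambda_i(R_0)=R_0/\mu_i^0\to0$ as $c\to\rho_0$. We can thus fix $c$, and then rational numbers $0<R_-<R_0<R_+<\varepsilon$ and $\omega<\varepsilon$, such that $0<\lambda_i\leq\omega$ on $[R_-,R_+]$ for all $i$. We set $q:=(0,1)$ and
$$
K(t,R):=\bigcup_{i=1}^D\Big\{(x,\xi x)\,:\,h/2\leq x\leq h,\ |\xi-i|\leq t^{\lambda_i(R)}\Big\}.
$$

\textbf{Step 2: Above the threshold.}
Let $R>R_0$ and let $P\in\cP_d$ satisfy $\lVert P\rVert_{K(t,R)}\leq1$. Write $P(x,\xi x)=\sum_{k=0}^dx^kp_k(\xi)$, where $\deg p_k\leq k$. Lemma~\ref{lem:norms} in the variable $x$ gives $|p_k(\xi)|\lesssim t^{Rk}$ for $|\xi-i|\leq t^{\lambda_i(R)}$. The same lemma in the variable $\xi$ then gives
$$
|p_k^{(j)}(i)|\lesssim t^{Rk-\lambda_i(R)j}\leq1\qquad\text{for }0\leq j\leq\mu_i(R)k .
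$$
By \eqref{eqn:sum} and the monotonicity of the $\mu_i$, the number of these Hermite data is
$$
\sum_i\big(\lfloor\mu_i(R)k\rfloor+1\big)>k\sum_i\mu_i(R)\geq k .
$$
Hence they determine $p_k$, through a linear map that does not depend on $t$. So the coefficients of $P$ are bounded, which proves $(ii)$.

\textbf{Step 3: Below the threshold.}
Let $R<R_0$. Since $\sum_i\mu_i(R)<1$, there are positive integers $k_i$, with sum $k$, such that $k_i>\mu_i(R)k$ for all $i$. Set $F(\zeta):=\prod_i(\zeta_2-i\zeta_1)^{k_i}$, so that $F(q)=1$.

Let $R'\in[R_-,R]$, and let $\zeta$ lie within distance $t^\omega$ of the $i$-th piece of $K(t,R')$. All the linear factors of $F$ are $O(t^{-R'})$ at $\zeta$. The $i$-th one is $O(t^{\lambda_i(R')-R'})$, because $\omega\geq\lambda_i(R')$. Therefore
$$
|F(\zeta)|\lesssim t^{\lambda_i(R')k_i-R'k}=t^{\lambda_i(R')\,(k_i-\mu_i(R')k)} .
$$
As $\mu_i(R')\leq\mu_i(R)$, the exponent has a positive lower bound independent of $i$ and $R'$. This proves $(iii)$.
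\end{proof}

\subsection{Real algebraic numbers}

\begin{prop}\label{prop:algebraic}
Let $\rho_0$ be a real algebraic number and let $\varepsilon>0$. Then there are $m\geq2$, $c\in\Q$ and a screen in $\R^m$, defined over $\Q$, with threshold $R_0=c-\rho_0$ and with $R_+,\omega<\varepsilon$.
\end{prop}
\begin{proof}
\textbf{Step 1: A matrix for the threshold.}
Choose $c\in\Q$ such that $0<R_0:=c-\rho_0<\varepsilon/2$. For a rational number $b>R_0$ set $\theta:=R_0/(b-R_0)$. As $b$ decreases to $R_0$, the number $\theta$ tends to $+\infty$, while its other conjugates stay bounded. We fix $b$ such that $\theta$ exceeds their absolute values. Then a positive integer multiple of $\theta$ is a Perron number.

By Theorem~\ref{thm:Lind}, $\theta$ is an eigenvalue of a non-negative rational matrix $A$, with positive left and right eigenvectors. This property is preserved if we replace $A$ by $\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$. So we may assume that $A$ has size $m\geq2$ and zero diagonal. It is also preserved under conjugation by a positive rational diagonal matrix. If $v$ is a positive right eigenvector, then $A_{ij}v_j/v_i\leq\theta$. Conjugating by a rational approximation of $\mathrm{diag}(v)$, we may therefore assume that $A_{ij}\leq2\theta$ for all $i,j$.

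Now $(b-R_0)A_{ij}\leq2R_0<\varepsilon$. Hence there are rational numbers $0<R_-<R_0<R_+<\min(b,\varepsilon)$ and $\omega<\varepsilon$ such that $(b-R)A_{ij}\leq\omega$ on $[R_-,R_+]$. We set $q:=(1,\dots,1)$ and
$$
K(t,R):=\bigcup_{i=1}^m\Big\{\zeta\,:\,h/2\leq\zeta_i\leq h,\ \ |\zeta_j|\leq t^{(b-R)A_{ij}}\text{ for }j\neq i\Big\}.
$$
Since $A_{ii}=0$, the maximum of $|\zeta^\alpha|$ on the $i$-th box is $t^{e_i(\alpha,R)}$, where
$$
e_i(\alpha,R):=(b-R)(A\alpha)_i-R\alpha_i .
$$

\textbf{Step 2: Above the threshold.}
Let $R>R_0$, so that $(b-R)\theta<R$. If $w$ is a positive left eigenvector of $A$, then for any $\alpha\in\N^m$
$$
\sum_iw_i\,e_i(\alpha,R)=\big((b-R)\theta-R\big)\sum_iw_i\alpha_i\leq0 .
$$
So $e_i(\alpha,R)\leq0$ for some $i$. By Lemma~\ref{lem:norms}$(i)$ and $(iii)$ on the $i$-th box, the coefficient of $\zeta^\alpha$ in $P\in\cP_d$ is $O(\lVert P\rVert_{K(t,R)})$. This proves $(ii)$.

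\textbf{Step 3: Below the threshold.}
Let $R<R_0$, so that $(b-R)\theta>R$. A positive right eigenvector $v$ of $A$ satisfies $e_i(v,R)>0$ for all $i$. Approximating $v$ by a rational vector and clearing denominators, we find $\alpha\in\N^m$ such that $\eta:=\min_ie_i(\alpha,R)>0$. Set $F(\zeta):=\zeta^\alpha$, so that $F(q)=1$.

Let $R'\in[R_-,R]$. By the choice of $\omega$, passing from the $i$-th box of $K(t,R')$ to its $t^\omega$-neighbourhood at most doubles the maximum of each $|\zeta_j|$. On this neighbourhood we therefore have $|F|\leq2^{|\alpha|}t^{e_i(\alpha,R')}\leq2^{|\alpha|}t^\eta$, because $e_i(\alpha,\cdot)$ is non-increasing. This proves $(iii)$.
\end{proof}

\subsection{Finite sets of points}

\begin{prop}\label{prop:points}
Let $Z\subset\P^{m-1}(\R)$ be nonempty and finite. Then there is a screen in $\R^m$ with threshold $R_0=1/\widehat\alpha(Z)$, thickness $1$ and $R_+<2$.
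\end{prop}
\begin{proof}
We have $0<R_0\leq1$. Choose rational numbers $0<R_-<R_0<R_+<2$, represent the points of $Z$ by unit vectors, and set
$$
K(t,R):=\bigcup_{p\in Z}\big\{x(p+w)\,:\,h/2\leq x\leq h,\ |w|\leq t\big\}.
$$

Let $R>R_0$ and let $P\in\cP_d$ satisfy $\lVert P\rVert_{K(t,R)}\leq1$. Denote by $P_k$ its homogeneous part of degree $k$. Lemma~\ref{lem:norms}, first in $x$ and then in $w$, gives
$$
|\partial^\alpha P_k(p)|\lesssim t^{Rk-|\alpha|}\leq1\qquad\text{for }p\in Z\text{ and }|\alpha|\leq Rk .
$$
These derivatives determine $P_k$. Indeed, by the definition of $\widehat\alpha(Z)$, no nonzero form of degree $k$ has multiplicity larger than $Rk$ at every point of $Z$. This proves $(ii)$.

Next, choose numbers $R_j$ increasing to $R_0$. For each $j$ there is a nonzero real form $F_j$, of degree $k_j$, whose multiplicities on $Z$ are all at least some integer $n_j>R_jk_j$. Let $q\in\R^m$ be a point at which none of these countably many forms vanishes. Given $R<R_0$, take $j$ with $R_j\geq R$. If $R'\leq R$ and $\dist(\zeta,K(t,R'))\leq t$, then $\zeta=x(p+w)$ with $p\in Z$, $0<x\leq t^{-R'}$ and $|w|\leq3t$. Thus
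$$
|F_j(\zeta)|\lesssim t^{n_j-R'k_j}\leq t^{n_j-R_jk_j},
$$
which proves $(iii)$.
\end{proof}

\section{Values of the local Markov exponent}\label{sec:6}

We can now prove the remaining results of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{prop:plane}, the exponent of a fat compact subanalytic plane set is rational. The same proposition shows that $\{0\leq x\leq1,\ 0\leq y\leq x^p\}$ has exponent $p$ for any rational $p\geq1$. This proves $(i)$.

A ball has exponent $1$, so let $\sigma>1$ be a real algebraic number. Choose $N\in\Q$ such that $\rho_0:=N/\sigma$ lies in $(1,\sigma)$, and let $\varepsilon>0$ satisfy
$$
1+\varepsilon<\rho_0,\qquad\rho_0+2\varepsilon<\sigma .
$$
If $\sigma$ is totally real, then so is $\rho_0$, and we apply Proposition~\ref{prop:real}. In general we apply Proposition~\ref{prop:algebraic}. In both cases we obtain $c\in\Q$ and a screen defined over $\Q$ such that
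$$
c>\rho_0>1+R_+,\qquad c+\omega=\rho_0+R_0+\omega<\sigma=\frac N{c-R_0}.
$$
Theorem~\ref{thmB} provides a fat compact semialgebraic set of exponent $\sigma$ defined over $\Q$. This proves $(iii)$. In the totally real case the set lies in $\R^3$, and $(ii)$ follows for all $n\geq3$ from \eqref{eqn:product}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Let $E$ be a set with $\sigma(E)=\sigma$ given by Theorem~\ref{thmA}$(ii)$ or $(iii)$. It satisfies $\LMI(s)$ for every $s>a$ if and only if $a\geq\sigma$, so the equivalence follows from Theorem~\ref{thm:FJW}. The last assertion holds because $\sigma_d(E)\leq\sigma(E)$ and $\sigma_d(E)$ is rational, by Lemma~\ref{lem:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Apply Theorem~\ref{thmB} to the screen of Proposition~\ref{prop:points}, with $c=3$ and $N=12$. The hypotheses hold, since $3>1+R_+$ and $12/(3-R_0)>4=c+\omega$. The resulting set $E_Z\subset\R^{m+1}$ has exponent $12/(3-R_0)$ with $R_0=1/\widehat\alpha(Z)$, as required.
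\end{proof}

{\footnotesize
\begin{thebibliography}{BoM95}

\bibitem[BCP26]{BCP26}
L.~Bia\l as-Cie\.z and R.~Pierzcha\l a, \emph{H\"older continuity of Green functions for Markov sets}, arXiv:2611.33131 (2026).

\bibitem[Bie78]{Bie78}
E.~Bierstone, \emph{Extension of Whitney fields from subanalytic sets}, Invent. Math. \textbf{46} (1978), 277--300.

\bibitem[BiM88]{BiM88}
E.~Bierstone and P.~D.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.

\bibitem[BoM95]{BoM95}
L.~P.~Bos and P.~D.~Milman, \emph{Sobolev-Gagliardo-Nirenberg and Markov type inequalities on subanalytic domains}, Geom. Funct. Anal. \textbf{5} (1995), 853--923.

\bibitem[DM96]{DM96}
L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[FJW11]{FJW11}
L.~Frerick, E.~Jord\'a and J.~Wengenroth, \emph{Tame linear extension operators for smooth Whitney functions}, J. Funct. Anal. \textbf{261} (2011), 591--603.

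\bibitem[FJW16]{FJW16}
L.~Frerick, E.~Jord\'a and J.~Wengenroth, \emph{Whitney extension operators without loss of derivatives}, Rev. Mat. Iberoam. \textbf{32} (2016), 377--390.

\bibitem[Goe80]{Goe80}
P.~Goetgheluck, \emph{In\'egalit\'e de Markov dans les ensembles effil\'es}, J. Approx. Theory \textbf{30} (1980), 149--154.

\bibitem[JW84]{JW84}
A.~Jonsson and H.~Wallin, \emph{Function spaces on subsets of $\R^n$}, Math. Rep. \textbf{2} (1984), no.~1.

\bibitem[Lin84]{Lin84}
D.~A.~Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems \textbf{4} (1984), 283--300.

\bibitem[Nag59]{Nag59}
M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[PP86]{PP86}
W.~Paw\l ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$ functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986), 467--480.

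\bibitem[Ste70]{Ste70}
E.~M.~Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem[Tid79]{Tid79}
M.~Tidten, \emph{Fortsetzungen von $C^\infty$-Funktionen, welche auf einer abgeschlossenen Menge in $\R^n$ definiert sind}, Manuscripta Math. \textbf{27} (1979), 291--312.

\bibitem[Wal77]{Wal77}
M.~Waldschmidt, \emph{Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables (II)}, S\'eminaire Pierre Lelong (Analyse) 1975/76, Lecture Notes in Math. \textbf{578}, Springer, 1977, 108--135.

\bibitem[Whi34]{Whi34}
H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}
}

\end{document}
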